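\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\pf}{\noindent{\bf Proof.}\ }
\newcommand{\qed}{\hfill$\Box$\medskip}
\newcommand{\Ri}[1]{\overrightarrow{#1}}
\newcommand{\Le}[1]{\overleftarrow{#1}}
\newcommand{\gm}{\Gamma}
\newcommand{\gpd}{\rightrightarrows}
\newcommand{\cinf}{C^{\infty}}
\newcommand{\reals}{\mathbb{R}}

\begin{document}

\title{{\bf Integration of Lie bialgebroids by the Poincar\'e lemma}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Mackenzie and Xu that a Lie
bialgebroid determines a unique Poisson groupoid structure on an
$\alpha$-simply connected Lie groupoid. The Poisson tensor is constructed on
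the groupoid itself, by taking the primitive of a closed 1-form along each
source fibre.
\end{abstract}

\section{Introduction}

A Poisson groupoid is a Lie groupoid with a Poisson structure for which the
graph of the multiplication is coisotropic. The notion is due to Weinstein
\cite{W}, and includes both Poisson groups and symplectic groupoids. A simply
connected Poisson group is recovered from its Lie bialgebra by integrating a
1-cocycle with values in the exterior square of the adjoint representation
\cite{Dr}, \cite{LuW}. Mackenzie and Xu showed that a general Poisson groupoid
has a Lie bialgebroid $(A,A^*)$ as its infinitesimal invariant \cite{MX1}.
They later proved the converse: if $A$ is the Lie algebroid of an
$\alpha$-simply connected groupoid $G$, then $(A,A^*)$ comes from exactly one
Poisson groupoid structure on $G$ \cite[4.1]{MX2}.

A Lie algebroid has no adjoint representation in the ordinary sense, and the
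existing proofs of the converse all move the problem to a larger space.
Mackenzie and Xu integrate a Lie algebroid morphism $T^*A^*\to TA$ to a
groupoid morphism $T^*G\to TG$, and then show that this is a Poisson tensor.
Iglesias-Ponte, Laurent-Gengoux and Xu \cite{ILX} build a bivector field on an
infinite dimensional space of paths and show that it descends to $G$. Bursztyn
and Cabrera \cite[\S6]{BC}, and Bursztyn and Drummond \cite{BD}, regard a
bivector field as a function on the groupoid $T^*G\oplus T^*G$. They describe
the Lie algebroid of that groupoid, show that the bialgebroid defines a cocycle
on it, and integrate the cocycle. This is the simplest of the earlier methods
known to us, and the closest to ours. Li-Bland and Meinrenken \cite{LM} obtain
the theorem from an action of the jet groupoid of $G$ on the Courant algebroid
$A\oplus A^*$.

In this paper we show that no larger space is needed. Let $d_*$ be the
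differential of $A^*$, and let $\Ri{K}$ be the right invariant extension of
$K\in\gm(\wedge A)$. We solve the equation
$$
[\pi,\Ri{K}]=\Ri{d_*K}
$$
directly for a bivector field $\pi$ on $G$. When $K$ is a function this is
linear algebra, and it determines $\pi$ up to a bivector field tangent to the
target fibres. Along a source fibre, left translation turns such bivector
fields into functions with values in one fixed vector space, and it turns
Lie derivatives along right invariant vector fields into ordinary derivatives.
So when $K$ is a section of $A$, the equation asks for a primitive of a
1-form on each source fibre. The bialgebroid condition says that this form is
closed. The constant of integration is fixed by making the identities
coisotropic, and multiplicativity and the Jacobi identity then spread from the
identities along the source fibres.

The proof thus uses the rules of the Schouten bracket, flows of vector fields
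and the Poincar\'e lemma. It does not use the tangent or cotangent groupoid,
their Lie algebroids, double vector bundles, jets, path spaces or the
integration of Lie algebroid morphisms, and it quotes no result of \cite{MX2}.

Several of the ideas are not new. That a Poisson groupoid satisfies the
equation above goes back to Xu \cite[3.1]{Xu} and \cite[\S4]{MX2}. The
criterion for multiplicativity in Proposition~\ref{pro:mult} is a case of a
result in \cite[\S3]{BD}, which refines \cite[2.19]{ILX} and \cite[2.3]{CSX};
we give a direct proof. To obtain the Jacobi identity by showing that
$[\pi,\pi]$ has zero derivative is the method of \cite{LuW} and \cite{MX2},
and the use of coisotropy in that step follows \cite{ILX}. Taking primitives
along source fibres is the usual van Est procedure for integrating a cocycle
\cite{WX}, \cite{Cr}. The contribution of this paper is the observation that
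the procedure can be applied on $G$ itself, with constant coefficients, to the
error in a pointwise choice of $\pi$ (Lemma~\ref{lem:local}).

Two elementary lemmas are collected in \S\ref{sect:inv}. In \S\ref{sect:pg} we
give the definitions and reduce the theorem to the equation above, which is
solved in \S\ref{sect:int}. Symplectic groupoids are treated in
\S\ref{sect:sg}. The appendix compares two forms of the definition of a Lie
bialgebroid.

\section{Invariant multivector fields}
\label{sect:inv}

Let $G\gpd P$ be a Lie groupoid with source $\alpha$ and target $\beta$, so
that $gh$ exists when $\alpha g=\beta h$. We regard $P$ as the submanifold of
identities and write $G_m=\alpha^{-1}(m)$. The base and the fibres $G_m$ are
Hausdorff, but $G$ need not be. Simply connected spaces are understood to be
connected. Put
$$
A=\ker T\alpha|_P,\qquad B=\ker T\beta|_P,\qquad\mbox{so that}\qquad
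TG|_P=TP\oplus A=TP\oplus B .
$$
The letters $f$, $f'$ denote functions on $P$, and $X$, $Y$ denote sections of
$A$. A section $K$ of $\wedge^kA$ has a right invariant extension $\Ri{K}$,
with $\Ri{f}=\beta^*f$ in degree zero. A section $Q$ of $\wedge^kB$ has a left
invariant extension $\Le{Q}$. Left invariant and right invariant vector fields
commute. By the definition of the Lie algebroid $A$, the map $K\mapsto\Ri{K}$
preserves exterior products and Schouten brackets.

Our signs for the Schouten bracket are as follows. If $D$ and $E$ have degrees
$k$ and $l$, then $[D,E]=-(-1)^{(k-1)(l-1)}[E,D]$, and $[D,\cdot\,]$ is a
derivation of degree $k-1$ of both the product and the bracket. For a vector
field $V$ the operator $[V,\cdot\,]$ is the Lie derivative, and for a function
$F$ we have $[D,F]=(-1)^{k-1}\iota_{dF}D$. For a bivector field $\pi$ we write
$\pi^\#\xi=\iota_\xi\pi$ and $\{F,H\}=\pi(dF,dH)$.

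A submanifold $S$ is {\em coisotropic} for a multivector field $D$ at $x\in S$
if $D(x)$ vanishes whenever all its arguments are conormal to $S$. We identify
the conormal bundle of $P$ with $A^*$, and denote by $\nu D\in\gm(\wedge^kA)$
the restriction to it of a $k$-vector field $D$ on $G$. Thus $\nu\Ri{K}=K$, and
$P$ is coisotropic for $D$ exactly when $\nu D=0$. Since $B$ is complementary
to $TP$, the bundle map $\nu\colon\wedge^kB\to\wedge^kA$ is an isomorphism.

If $D$ is a section of $\wedge^k\ker T\beta$, let
$D^\ell(g)\in\wedge^kB_{\alpha g}$ be the left translate of $D(g)$ by $g^{-1}$.
On $G_m$, then, $D^\ell$ is a function with values in the fixed vector space
$\wedge^kB_m$.

\begin{lem}\label{lem:left}
Let $D$ be a $k$-vector field on an open subset of $G$, with $k\geq1$.
\begin{enumerate}
\item[{\rm(i)}] $D$ is a section of $\wedge^k\ker T\beta$ if and only if
$[D,\Ri{f}]=0$ for all $f$.
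\item[{\rm(ii)}] In that case $[\Ri{X},D]$ is also such a section, and
$[\Ri{X},D]^\ell=\Ri{X}(D^\ell)$.
\item[{\rm(iii)}] Let $G$ be $\alpha$-connected and let $D$ be defined on all
of $G$. If $D$ commutes with every $\Ri{f}$ and every $\Ri{X}$, and $\nu D=0$,
then $D=0$.
\end{enumerate}
\end{lem}

\pf
The covectors $d\Ri{f}$ span the annihilator of $\ker T\beta$, which gives (i).
For (ii), write $D=\sum_I D^I\Le{e_I}$ in a local frame $e_I$ of $\wedge^kB$.
Then $[\Ri{X},D]=\sum_I\Ri{X}(D^I)\Le{e_I}$. In (iii), the $\Ri{X}$ span the
tangent spaces of $G_m$, so $D^\ell$ is constant on $G_m$ by (i) and (ii).
Its value at $m$ is zero because $\nu$ is injective on $\wedge^kB_m$.
\qed

\begin{lem}\label{lem:flow}
On any manifold, let $D$ be a bivector field and let $V$ be a vector field
tangent to a submanifold $S$.
\begin{enumerate}
\item[{\rm(i)}] If $S$ is coisotropic for $D$, then it is coisotropic for
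$[V,D]$.
\item[{\rm(ii)}] If $S$ is coisotropic for $[V,D]$, then the local flow of $V$
preserves the set of points at which $S$ is coisotropic for $D$.
\end{enumerate}
\end{lem}

\pf
The flow carries covectors $\xi,\eta$ conormal to $S$ to covectors
$\xi_t,\eta_t$ which are again conormal to $S$. Both statements follow from
$\frac{d}{dt}D(\xi_t,\eta_t)=[V,D](\xi_t,\eta_t)$.
\qed

\section{Poisson groupoids and Lie bialgebroids}
\label{sect:pg}

A Lie algebroid structure on $A^*$, with anchor $a_*$, determines a degree one
derivation $d_*$ of the exterior algebra $\gm(\wedge A)$ such that $d_*^2=0$.
It is given by
\begin{equation}\label{eq:d}
d_*f(\phi)=a_*(\phi)f,\qquad
d_*X(\phi,\psi)=a_*(\phi)\langle\psi,X\rangle-a_*(\psi)\langle\phi,X\rangle
-\langle[\phi,\psi],X\rangle ,
\end{equation}
and these formulas show that it determines the anchor and bracket in turn.

\begin{defi}[\cite{MX1}, \cite{KS}]\label{defi:bi}
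The pair $(A,A^*)$ is a {\em Lie bialgebroid} if $d_*$ is a derivation of the
Schouten bracket: for $K$ of degree $k$ and any $L$,
\begin{equation}\label{eq:bi}
d_*[K,L]=[d_*K,L]+(-1)^{k-1}[K,d_*L].
\end{equation}
\end{defi}

We use (\ref{eq:bi}) only when $K$ and $L$ have degree at most one. In
\cite{MX1} and \cite{MX2} it is written only for sections of $A$; the appendix
shows that no case of the theorem is lost by adopting the present form.

A bivector field $\pi$ on $G$ is {\em multiplicative} if
$\Lambda=\{(g,h,gh)\mid\alpha g=\beta h\}$ is coisotropic for the bivector
field $\Pi=(\pi,\pi,-\pi)$ on $G\times G\times G$. If $\pi$ is also Poisson,
then $(G,\pi)$ is a {\em Poisson groupoid}.

\begin{pro}\label{pro:mult}
Let $G$ be $\alpha$-connected. A bivector field $\pi$ on $G$ is multiplicative
if and only if $\nu\pi=0$ and all the fields $[\pi,\Ri{f}]$ and $[\pi,\Ri{X}]$
are right invariant.
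\end{pro}

\pf
For $\xi\in T^*_hG$, define $\bar\xi\in A^*_{\beta h}$ by
$\bar\xi(X)=\xi(\Ri{X}(h))$, and regard it as conormal to $P$. Then
$\Ri{K}(\xi_1,\dots,\xi_k)=K(\bar\xi_1,\dots,\bar\xi_k)$.

The vector fields $\hat X=(\Ri{X},0,\Ri{X})$ are tangent to $\Lambda$, by right
invariance. At a point $\lambda_h=(\beta h,h,h)$, the tangent space of
$\Lambda$ is spanned by the $\hat X$ and the vectors $(T\beta(v),v,v)$ with
$v\in T_hG$. These are annihilated by the covectors
$$
\gamma_f=(d\Ri{f},0,-d\Ri{f})\qquad\mbox{and}\qquad
\hat\xi=(\bar\xi,\xi,-\xi),\quad\xi\in T^*_hG .
$$
The $\gamma_f$ and $\hat\xi$ span a space of dimension $\dim P+\dim G$, which
is therefore the whole conormal space at $\lambda_h$. Directly from the
definitions,
\begin{align}
\Pi(\hat\xi,\hat\eta)&=\pi(\bar\xi,\bar\eta),\label{eq:a}\\
\Pi^\#\gamma_f&=-([\pi,\Ri{f}],\,0,\,[\pi,\Ri{f}]),\label{eq:b}\\
[\Pi,\hat X]&=([\pi,\Ri{X}],\,0,\,-[\pi,\Ri{X}]).\label{eq:c}
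\end{align}

Suppose that the stated conditions hold. Then (\ref{eq:a}) is zero, and
(\ref{eq:b}) is of the form $\hat Y$, hence tangent to $\Lambda$. So $\Lambda$
is coisotropic for $\Pi$ at each $\lambda_h$. Next, (\ref{eq:c}) is of the form
$(\Ri{K},0,-\Ri{K})$ with $K\in\gm(\wedge^2A)$. A conormal covector
$(\xi_1,\xi_2,\xi_3)$ at any point of $\Lambda$ annihilates every $\hat Y$, and
so has $\bar\xi_3=-\bar\xi_1$. Hence $\Lambda$ is coisotropic for
$[\Pi,\hat X]$ everywhere. Since $G_{\beta h}$ is connected and the $\Ri{X}$
span its tangent spaces, any point $(g,h,gh)$ is reached from $\lambda_h$ by
finitely many local flows of fields $\hat X$. By Lemma~\ref{lem:flow}(ii),
$\Lambda$ is coisotropic for $\Pi$ at that point.

Conversely, let $\pi$ be multiplicative. Then (\ref{eq:a}) gives $\nu\pi=0$.
Put $Z=[\pi,\Ri{f}]$ and $D=[\pi,\Ri{X}]$. The vector (\ref{eq:b}) is tangent
to $\Lambda$, and $\Lambda$ is coisotropic for (\ref{eq:c}) by
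Lemma~\ref{lem:flow}(i). Evaluating on $\hat\xi$ and $\hat\eta$ gives
$Z(\xi)=Z(\bar\xi)$ and $D(\xi,\eta)=D(\bar\xi,\bar\eta)$. That is,
$Z=\Ri{\nu Z}$ and $D=\Ri{\nu D}$.
\qed

The Lie bialgebroid of a Poisson groupoid is by definition $(A,A^*)$, where
$A^*$ carries the conormal Lie algebroid structure of the coisotropic
submanifold $P$ \cite{W}, \cite{MX1}. Explicitly, every section of $A^*$ is
locally $dF|_P$ for some function $F$ vanishing on $P$. If $\phi=dF|_P$ and
$\psi=dH|_P$ are two such sections, then
\begin{equation}\label{eq:conormal}
a_*(\phi)=\pi^\#\phi\in TP,\qquad [\phi,\psi]=d\{F,H\}|_P .
\end{equation}

\begin{cor}\label{cor:red}
Let $G$ be $\alpha$-connected, and let $A^*$ have a Lie algebroid structure
with differential $d_*$. A Poisson tensor $\pi$ makes $G$ a Poisson groupoid
inducing this structure if and only if $\nu\pi=0$ and
\begin{equation}\label{eq:main}
[\pi,\Ri{f}]=\Ri{d_*f},\qquad [\pi,\Ri{X}]=\Ri{d_*X}\qquad
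\mbox{for all $f$ and $X$.}
\end{equation}
\end{cor}

\pf
Suppose that $\nu\pi=0$, and let $d_\pi$ be the differential of the structure
(\ref{eq:conormal}). With $F$ and $H$ as above,
$$
[\pi,\Ri{f}](dF)=\{F,\Ri{f}\},\qquad
[\pi,\Ri{X}](dF,dH)=\{F,\Ri{X}H\}-\{H,\Ri{X}F\}-\Ri{X}\{F,H\}.
$$
On $P$ these are the formulas (\ref{eq:d}) for $d_\pi$. Thus
$\nu[\pi,\Ri{K}]=d_\pi K$ in degrees zero and one. So (\ref{eq:main}) says
exactly that the fields $[\pi,\Ri{f}]$ and $[\pi,\Ri{X}]$ are right invariant
and that $d_\pi=d_*$. Now apply Proposition~\ref{pro:mult}.
\qed

\section{Integration of Lie bialgebroids}
\label{sect:int}

\begin{thm}[Mackenzie and Xu]\label{thm:main}
Let $G\gpd P$ be an $\alpha$-simply connected Lie groupoid with Lie algebroid
$A$, and let $(A,A^*)$ be a Lie bialgebroid. Then exactly one Poisson structure
on $G$ makes it a Poisson groupoid whose Lie bialgebroid is $(A,A^*)$.
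\end{thm}

We keep these assumptions until the end of the proof. By a {\em solution} on an
open subset of $G$ we mean a smooth bivector field which satisfies
(\ref{eq:main}) there. By a {\em box} we mean a chart
$U\cong\alpha(U)\times\mbox{(ball)}$ of $G$ in which $\alpha$ is the first
projection.

\begin{lem}\label{lem:local}
Every point $g\in G$ lies in a box on which there is a solution.
\end{lem}

\pf
We first solve the equation for functions. Take coordinates $x^i$ on $P$ near
$\beta g$ and put $y^i=\beta^*x^i$. Since $\beta$ is a submersion, there are
vector fields $V_i$ on a box $U$ around $g$ with $V_iy^j=\delta_i^j$. Put
$Z^i=\Ri{d_*x^i}$ and $c^{ij}=Z^iy^j$. For $K=x^i$ and $L=x^j$, Equation
(\ref{eq:bi}) gives $c^{ij}=-c^{ji}$. Hence the bivector field
$$
w=\sum_iZ^i\wedge V_i+\frac12\sum_{i,j}c^{ij}\,V_i\wedge V_j
$$
has $[w,y^k]=-\iota_{dy^k}w=Z^k$. By the chain rule, $[w,\Ri{f}]=\Ri{d_*f}$
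for every $f$.

Now consider the error
$$
\theta(K)=\Ri{d_*K}-[w,\Ri{K}].
$$
The operators $d_*$ and $[w,\cdot\,]$ are both derivations of the product and
of the bracket. Therefore, for $K$ of degree $k$,
$$
\theta(K\wedge L)=\theta(K)\wedge\Ri{L}+(-1)^k\Ri{K}\wedge\theta(L),\qquad
\theta([K,L])=[\theta(K),\Ri{L}]+(-1)^{k-1}[\Ri{K},\theta(L)].
$$
Since $\theta$ vanishes on functions, it follows that
$$
\theta(fX)=\Ri{f}\,\theta(X),\qquad
[\theta(X),\Ri{f}]=0,\qquad
\theta([X,Y])=[\Ri{X},\theta(Y)]-[\Ri{Y},\theta(X)].
$$
By the first two identities and Lemma~\ref{lem:left}(i), the formula
$\omega(\Ri{X})=\theta(X)^\ell$ defines a $\wedge^2B_m$-valued 1-form $\omega$
on each ball $U\cap G_m$, depending smoothly on $m$. By
Lemma~\ref{lem:left}(ii), the third identity says that $\omega$ is closed.

The Poincar\'e lemma provides the primitive
$u^\ell(m,z)=\int_0^1\omega_{(m,tz)}(z)\,dt$, which defines a smooth section
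$u$ of $\wedge^2\ker T\beta$ over $U$. By Lemma~\ref{lem:left} again,
$[u,\Ri{f}]=0$ and $[\Ri{X},u]=\theta(X)$. So $w-u$ is a solution on $U$.
\qed

\begin{pro}\label{pro:global}
There is a unique solution $\pi$ on $G$ with $\nu\pi=0$.
\end{pro}

\pf
Uniqueness is Lemma~\ref{lem:left}(iii), applied to the difference of two such
solutions.

For existence, cover $G$ by boxes $U_i$ carrying solutions $\pi_i$, and fix
$m\in P$. Each difference $\pi_i-\pi_j$ commutes with all $\Ri{f}$ and
$\Ri{X}$. By Lemma~\ref{lem:left}, the functions
\begin{equation}\label{eq:cech}
(\pi_i-\pi_j)^\ell\colon\ U_i\cap U_j\cap G_m\longrightarrow\wedge^2B_m
\end{equation}
are locally constant. They form a \v{C}ech 1-cocycle on $G_m$, which is a
coboundary because $G_m$ is simply connected. As each $U_i\cap G_m$ is
connected, this means that there are elements $Q_i(m)\in\wedge^2B_m$, for
$m\in\alpha(U_i)$, such that the formulas
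\begin{equation}\label{eq:glue}
\pi=\pi_i+\Le{Q_i}\qquad\mbox{on }U_i
\end{equation}
agree along $G_m$. Adding one element of $\wedge^2B_m$ to all the $Q_i(m)$, we
arrange that $\nu\pi(m)=0$. Doing this for every $m$ defines $\pi$ at all
points of $G$.

It remains to see that $\pi$ is smooth. By (\ref{eq:glue}), it is smooth near
$g\in U_i$ if and only if $Q_i$ is smooth near $\alpha g$. So the set of points
of $G_m$ near which $\pi$ is smooth is both open and closed in $G_m$. This set
contains $m$: if $m\in U_i$, then near $m$ the section $Q_i$ is determined by
$\nu Q_i=-\nu\pi_i$, and so is smooth. Hence $\pi$ and all the $Q_i$ are smooth.
Finally, $\Le{Q_i}$ commutes with all $\Ri{f}$ and $\Ri{X}$, so $\pi$ is a
solution.
\qed

\noindent{\bf Proof of Theorem \ref{thm:main}.}
By Corollary~\ref{cor:red}, we need only show that the solution $\pi$ of
Proposition~\ref{pro:global} is Poisson. Since $d_*$ and $[\pi,\cdot\,]$ are
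derivations of the exterior product, (\ref{eq:main}) implies
$[\pi,\Ri{K}]=\Ri{d_*K}$ in all degrees. Therefore
$$
[[\pi,\pi],\Ri{K}]=2[\pi,[\pi,\Ri{K}]]=2\,\Ri{d_*^2K}=0 .
$$
Because $\nu\pi=0$, the functions which vanish on $P$ are closed under
$\{\cdot,\cdot\}$. The Jacobiator of three of them therefore vanishes on $P$,
which says that $\nu[\pi,\pi]=0$. Lemma~\ref{lem:left}(iii) now gives
$[\pi,\pi]=0$.
\qed

\noindent{\bf Remark.}
Simple connectivity was used only to trivialize the cocycle (\ref{eq:cech}).
On any $\alpha$-connected groupoid this cocycle defines a class in
$H^1(G_m;\wedge^2B_m)$. The class does not depend on the boxes and local
solutions, since two such families can be combined into one, and it vanishes if
there is a global solution. Thus $(A,A^*)$ integrates to a Poisson groupoid
structure on $G$ if and only if all these classes are zero. A criterion in
terms of the jet groupoid is given in \cite{LM}.

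\section{Symplectic groupoids}
\label{sect:sg}

If $P$ is a Poisson manifold, then $(T^*P,TP)$ is a Lie bialgebroid in which
$a_*$ is the identity and $d_*$ is the de~Rham differential \cite[3.3]{MX1}.
The following application, and the idea of its proof, are from
\cite[\S5]{MX2}.

\begin{cor}
An $\alpha$-simply connected Lie groupoid $G$ which integrates the cotangent
Lie algebroid of a Poisson manifold $P$ is a symplectic groupoid.
\end{cor}

\pf
Let $\pi$ be given by Theorem~\ref{thm:main}. We must show that it is
nondegenerate. At $m\in P$ the image of $\pi^\#$ contains $T_mP$, by
(\ref{eq:conormal}). It also contains $A_m$, since
$\pi^\#(d\Ri{f})=-\Ri{d_*f}$. So $\pi$ is nondegenerate along $P$. The vector
fields $\Ri{d_*f}$ span the tangent spaces of the $\alpha$-fibres, and they
preserve $\pi$ because $[\pi,\Ri{d_*f}]=\Ri{d_*^2f}=0$. Hence the rank of $\pi$
is constant on each $\alpha$-fibre.
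\qed

\section{Appendix: The compatibility condition}

The definition in \cite{MX1} and \cite{MX2} asks for (\ref{eq:bi}) when $K$ and
$L$ are sections of $A$. The form in Definition~\ref{defi:bi} is due to
Kosmann-Schwarzbach \cite{KS}. We include the standard passage from the first
to the second in the degrees that we have used.

\begin{lem}
Suppose that the rank of $A$ is not one. If {\rm(\ref{eq:bi})} holds for
sections of $A$, then it holds whenever $K$ and $L$ have degree at most one.
\end{lem}

\pf
In rank zero there is nothing to prove. Otherwise let $E(K,L)$ be the left side
of (\ref{eq:bi}) minus the right side. Then $E(K,\cdot\,)$ is a derivation of
the exterior product, being the graded commutator of $d_*$ and $[K,\cdot\,]$
minus $[d_*K,\cdot\,]$. Hence
$$
0=E(X,fY)=E(X,f)\wedge Y\qquad\mbox{for all }Y .
$$
As the rank is at least two, $E(X,f)=0$, and so $E(f,X)=-E(X,f)=0$. Then
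$0=E(f,f'X)=E(f,f')X$ for all $X$, and so $E(f,f')=0$.
\qed

In rank one the condition on sections is empty, because $\wedge^2A=0$, and the
cases of (\ref{eq:bi}) which involve functions must be taken as part of the
definition. (Compare the exceptional degree in \cite{CLL}.) They are necessary
for the conclusion of Theorem~\ref{thm:main}: a Poisson groupoid satisfies
$[\pi,\Ri{K}]=\Ri{d_*K}$ by Corollary~\ref{cor:red}, and the Jacobi identity of
the Schouten bracket then gives (\ref{eq:bi}). They are also not automatic. If
$A=T\reals$ and $A^*$ has the Lie algebroid structure with anchor
$dx\mapsto\partial/\partial x$, then $E(x,x)=-2$. Thus
Theorem~\ref{thm:main} covers every case in which its conclusion can hold.

\end{document}
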